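# Sharp gradient regularity for degenerate fully nonlinear equations on Lipschitz domains and with nonlinear boundary conditions

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Consider $|Du|^\beta F(D^2u,x)=f$, with $\beta\ge0$ and $F$ uniformly elliptic.

* Imbert and Silvestre [IS] proved interior $C^{1,\alpha}$ regularity. Araújo, Ricarte and Teixeira [ART] obtained every $\alpha\le 1/(1+\beta)$ below the interior exponent of $F(D^2w)=0$.
* Banerjee and Verma [BV], the source paper, proved $C^{1,\alpha}$ regularity up to the boundary, for some $\alpha>0$, for the Neumann problem on $C^2$ domains with bounded $f$. Ricarte [R] sharpened the exponent.
* The strongest boundary result I know is due to Byun, Kim and Oh [BKO]. It treats linear oblique conditions with Hölder data on $C^1$ domains, with bounded $f$. The exponent is limited by $1/(1+\beta)$, by the data, and by the exponent of the homogeneous *oblique* problem. The later variants I recall allow other degeneracy laws or first-order terms, but keep a linear boundary condition and a boundary that is at least $C^1$.
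* For nondegenerate equations, the viscosity theory is in [MS, LZ]. Safonov [Sa] and Lieberman [L] treated Lipschitz domains for linear and Bellman-type equations. Lieberman and Trudinger [LT] treated nonlinear boundary conditions for classical solutions on smooth domains.

This paper goes beyond these results in four ways, without assuming convexity of $F$.

1. For linear oblique conditions, the domain may be **any Lipschitz domain**, with no flatness assumption.
2. On $C^1$ domains and on all convex domains, the exponent is the **interior exponent**. In general, the boundary imposes just one further restriction, given by a barrier exponent for exterior cones.
3. On $C^1$ domains, the boundary condition may be **fully nonlinear**.
4. The estimates depend only on **$\|f\|_{L^q}$ with $q>n$**, and reach the optimal exponent $(1-n/q)/(1+\beta)$.

I had no access to the literature, so the attributions and this comparison are from memory.

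## 2. Statements

Fix $n\ge2$, $0<\lambda\le\Lambda$, $\beta\ge0$, $n<q\le\infty$, $L\ge0$ and $0<\mu\le1$.

**Operators.** Let $\mathcal M^+(M)=\Lambda\operatorname{tr}M^+-\lambda\operatorname{tr}M^-$ and $\mathcal M^-(M)=-\mathcal M^+(-M)$, and let $|M|$ be the operator norm. Call $F$ *elliptic* if $F(0)=0$ and $F(M)-F(M')\le\mathcal M^+(M-M')$ for all symmetric $M,M'$.

Fix $\bar\alpha\in(0,1]$ and $\bar C$. Let $\mathcal F$ be the class of elliptic $F$ for which every viscosity solution $w\in C(\bar B_1)$ of $F(D^2w)=0$ satisfies
$$\|w\|_{C^{1,\bar\alpha}(B_{1/2})}\le\bar C\|w\|_{L^\infty(B_1)}.\tag{1}$$
For suitable $\bar\alpha,\bar C$ depending only on $n,\lambda,\Lambda$, this class contains all elliptic operators [CC, Cor. 5.7]. For convex or concave operators one may take $\bar\alpha=1$ [CC, Thm. 6.6].

**Domains.** An *$L$-epigraph* is a set $\Omega=\{x_n>\psi(x')\}$ with $\psi:\mathbb R^{n-1}\to\mathbb R$ being $L$-Lipschitz. For $\theta\in(0,\pi/2]$ and a unit vector $a$, put $\mathcal C_\theta(a)=\{x:x\cdot a>|x|\cos\theta\}$. We say that $\Omega$ has *exterior $\theta$-cones of length $r_0$* if, for each $y\in\partial\Omega\cap B_1$, some set $(y+\mathcal C_\theta(a))\cap B_{r_0}(y)$ misses $\bar\Omega$.

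This always holds with $\cot\theta=L$. It holds with $\theta=\pi/2$ for convex domains, and with every $\theta<\pi/2$ for $C^1$ domains.

Let $\Sigma_\theta=\{x\ne0:x_n\ge-|x|\cos\theta\}$. Define $\kappa(\theta)$ as the supremum of those $\kappa\in(0,1)$ for which there is a $\kappa$-homogeneous function $V$, of class $C^2$ near $\Sigma_\theta$, with
$$V>0,\qquad\mathcal M^+(D^2V)<0\qquad\text{on }\Sigma_\theta.\tag{2}$$
Lemma 4 shows that $\kappa(\theta)>0$, and that $\kappa(\theta)\to\kappa(\pi/2)=1$ as $\theta\to\pi/2$.

**Boundary operators.** Put
$$K=\{\ell:|\ell|\le1,\ \ell_n\ge L|\ell'|+\mu\},\qquad\sigma(p)=\max_{\ell\in K}\ell\cdot p.$$
Call $G:\mathbb R^n\to\mathbb R$ *oblique* if $G(p)-G(\tilde p)\le\sigma(p-\tilde p)$ for all $p,\tilde p$. Equivalently, $G$ is Lipschitz and $DG\in K$ almost everywhere. This is the usual uniform obliqueness, written in local coordinates with inward vectors.

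**The problem.** We study
$$|F(D^2u,x)|\le f|Du|^{-\beta}+b|Du|\ \text{ in }\Omega\cap B_1,\qquad G(Du,x)=0\ \text{ on }\partial\Omega\cap B_1.\tag{P}$$

Let $U=\Omega$ or $U=\bar\Omega$, and let $f,b\ge0$ be continuous on $U\cap B_1$. Local extrema are always taken relative to $\bar\Omega$. A bounded $u\in C(\bar\Omega\cap B_1)$ is a *subsolution* if, at every local maximum $x$ of $u-\phi$ with $\phi\in C^2$, one of the following holds:

* (a) $x\in U$, and either $D\phi(x)=0$ or $F(D^2\phi,x)\ge-f|D\phi|^{-\beta}-b|D\phi|$ at $x$;
* (b) $x\in\partial\Omega$ and $G(D\phi(x),x)\ge0$.

Supersolutions are defined symmetrically, and a solution is both. The two choices of $U$ cover the strong and the relaxed viscosity boundary conditions. When $U=\Omega$, the functions $f,b$ may blow up at the boundary.

Problem (P) includes $|Du|^\beta F=f_0$. It also includes $\Phi(x,Du)F=f_0$ whenever $\Phi(x,p)\ge c\min(|p|^\beta,|p|^{-1})$, and $|Du|^\beta F+b_0|Du|^m=f_0$ for $0\le m\le1+\beta$.

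**Hypotheses.** Let $\Omega$ be an $L$-epigraph, let $u$ solve (P), and let
$$0<\alpha<\bar\alpha,\qquad\alpha\le\frac{1-n/q}{1+\beta}.\tag{3}$$

* **(H1)** $F(\cdot,x)\in\mathcal F$ and $|F(M,x)-F(M,y)|\le\omega(|x-y|)|M|$, for a modulus of continuity $\omega$.
* **(H2)** $f,b\in L^q(\Omega\cap B_1)$ and $\|b\|_{L^q}\le C_0$.
* **(H3)** Each $G(\cdot,x)$ is oblique, and
$$|G(p,x)-G(p,y)|\le(H+C_0|p|)|x-y|^\alpha+C_0|u(x)-u(y)|.$$

The last term in (H3) allows dependence on $u$, as in the Robin condition $\ell\cdot Du+cu=g$ with $\ell,c,g\in C^\alpha$. Put
$$N=\|u\|_{L^\infty}+\|f\|_{L^q}^{1/(1+\beta)}+H.$$

**Theorem A (Lipschitz domains).** *Assume (3) and (H1)–(H3). Suppose that $G$ is affine in $p$, that $\Omega$ has exterior $\theta$-cones of length $r_0$, and that $\alpha<\kappa(\theta)$. Then*
$$\|u\|_{C^{1,\alpha}(\bar\Omega\cap B_{1/2})}\le CN,\tag{4}$$
*and the boundary condition holds classically in $B_{1/2}$. The constant $C$ depends only on $n,\lambda,\Lambda,\bar\alpha,\bar C,\beta,q,\alpha,L,\mu,\omega,C_0,\theta,r_0$.*

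*In particular, (4) holds for some $\alpha>0$ on every Lipschitz domain. On $C^1$ or convex domains it holds for every $\alpha$ satisfying (3).*

**Theorem B (nonlinear boundary conditions).** *Assume (3) and (H1)–(H3), and let $\psi\in C^1$.*

1. *There is $\gamma=\gamma(n,\lambda,\Lambda,L,\mu)>0$ such that the conclusions of Theorem A hold whenever $\alpha<\gamma$. The constant depends on the modulus of continuity of $D\psi$ instead of $\theta,r_0$.*
2. *If $D_pG$ exists and is continuous in $(p,x)$, the restriction $\alpha<\gamma$ can be dropped. The constant then also depends on $N$ and on the local modulus of continuity of $D_pG$.*

Here are three special cases, obtained by localizing.

* In the setting of [BV], with $g\in C^{\alpha_0}$, we get every $\alpha<\bar\alpha$ with $\alpha\le\min\{\alpha_0,1/(1+\beta)\}$. It suffices that $\partial\Omega\in C^{1,\alpha_0}$, which makes the normal field Hölder continuous.
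* Let $F$ be convex, $\beta>0$, $f$ bounded, and let the oblique data be $C^{1/(1+\beta)}$. Then $u\in C^{1,1/(1+\beta)}$ up to the boundary of any convex domain, for example a cube.
* Theorem B(2) covers the capillarity condition $u_\nu=\vartheta(x)\sqrt{1+|Du|^2}$, where $\vartheta\in C^\alpha$, $\sup|\vartheta|<1$ and $\partial\Omega\in C^{1,\alpha}$.

The proof is a blow-up argument in the style of L. Simon and J. Serra. Its main ingredients are a compactness result that needs no boundary measure estimates (§4) and two Liouville theorems (§5).

## 3. Tools

Let $F$ be elliptic, $G$ oblique, and $\Omega$ an $L$-epigraph or $\mathbb R^n$. An upper semicontinuous $v:\bar\Omega\to[-\infty,\infty)$ is a subsolution of the *model problem* $(F,G,\Omega)$ if, at every finite local maximum $x$ of $v-\phi$,
$$F(D^2\phi(x))\ge0,\qquad\text{or}\qquad x\in\partial\Omega\ \text{ and }\ G(D\phi(x))\ge0.\tag{5}$$
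Supersolutions are defined symmetrically. The substitution $(v,F,G)\mapsto(-v,-F(-\,\cdot),-G(-\,\cdot))$ exchanges the two notions and preserves ellipticity and obliqueness.

We use the following standard facts.

* **Harnack inequality** [CC, Thm. 4.3]. If $w\ge0$ and $\mathcal M^-(D^2w)\le0\le\mathcal M^+(D^2w)$ in $B_1$, then $\sup_{B_{1/2}}w\le C\inf_{B_{1/2}}w$.
* **Differences** [CC, Thm. 5.3]. The difference of two solutions of $F(D^2v)=0$ satisfies these two Pucci inequalities.
* **Dirichlet problem** ([CIL, Thm. 4.1]; [CC, Props. 2.9, 4.14, Cor. 5.4]). In a ball, $F(D^2w)=0$ has a unique solution with given continuous boundary values. Its modulus of continuity depends only on those values and on $n,\lambda,\Lambda$. Solutions are stable under locally uniform convergence of solutions and operators.

The last fact shows that $\mathcal F$ is closed under locally uniform limits $F_k\to F$. Indeed, a solution for $F$ is the uniform limit of the solutions for $F_k$ with the same boundary values, so it inherits (1). Also, $\mathcal F$ is invariant under $F\mapsto t^{-1}F(t\,\cdot)$ for $t>0$.

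The first lemma is a form of the Ishii–Lions argument [IL].

**Lemma 1.** *Let $v_1$ be a subsolution and $v_2$ a supersolution of $(F,G,\Omega)$. Suppose that $v_1(x)-v_2(y)-\varphi(x,y)$, with $\varphi\in C^2$, has a finite local maximum at $(x,y)$. Suppose that at this point*
$$\big[x\in\Omega\text{ or }G(D_x\varphi)<0\big]\quad\text{and}\quad\big[y\in\Omega\text{ or }G(-D_y\varphi)>0\big].$$
*Let $Z$ be the Hessian of $z\mapsto\varphi(x+z,y+z)$ at $0$. Then, for every unit vector $e$,*
$$\mathcal M^+(Z)\ge4\lambda\big((e\cdot D_x)(e\cdot D_y)\varphi\big)^+.$$

*Proof.* Apply the theorem on sums [CIL, Thm. 3.2], which is valid on locally compact sets. (If infinite values occur, first truncate $v_1$ below at $v_1(x)-1$ and $v_2$ above at $v_2(y)+1$. This preserves the local maximum and creates no new limiting jets at $x,y$.)

For each $\tau>0$ we obtain a limiting superjet $(D_x\varphi,X)$ of $v_1$ and a limiting subjet $(-D_y\varphi,Y)$ of $v_2$ with
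$$X\zeta\cdot\zeta-Y\eta\cdot\eta\le D^2\varphi\,(\zeta,\eta)\cdot(\zeta,\eta)+\tau(|\zeta|^2+|\eta|^2)\qquad\text{for all }\zeta,\eta.$$
The boundary alternatives are excluded by hypothesis, so $F(X)\ge0\ge F(Y)$.

Taking $\eta=\zeta$ gives $P:=Z+2\tau I-(X-Y)\ge0$. Taking $(\zeta,\eta)=(e,-e)$ gives $Pe\cdot e\ge4(e\cdot D_x)(e\cdot D_y)\varphi$. Finally,
$$0\le\mathcal M^+(X-Y)\le\mathcal M^+(Z+2\tau I)-\lambda\operatorname{tr}P.$$
Let $\tau\to0$. ∎

Next is an Alexandrov–Bakelman–Pucci estimate that uses only small slopes.

**Lemma 2.** *Let $S\ne\emptyset$ be compact, $w\in C(S)$ and $\eta>0$. Let $T$ be the compact set of points that maximize $w(y)-\zeta\cdot y$ over $S$ for some $|\zeta|\le\eta$. Let $0\le g\in C(T)$. Suppose that*
$$\mathcal M^+(D^2P)+\tfrac\lambda2|D^2P|\ge-g(y)$$
*whenever $P$ is a quadratic polynomial, $w-P$ has a local maximum relative to $S$ at $y\in T$, and $|DP(y)|\le\eta$. Then $\eta\le C(n,\lambda)\|g\|_{L^n(T)}$.*

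*Proof.* The function $w^\varepsilon(x)=\max_{y\in S}\{w(y)-|x-y|^2/2\varepsilon\}$ is semiconvex on $\mathbb R^n$. The maximizers of $w^\varepsilon(x)-\zeta\cdot x$ are exactly the points $x=y-\varepsilon\zeta$, where $y$ maximizes $w(y)-\zeta\cdot y$. Let $T_\varepsilon$ be the compact set of these points for $|\zeta|\le\eta$.

At such a point, $w^\varepsilon$ is touched globally from above by a plane of slope $\zeta$, and from below by a paraboloid with Hessian $-I/\varepsilon$. Hence $Dw^\varepsilon$ exists on $T_\varepsilon$ and maps it onto $\bar B_\eta$.

This map is Lipschitz. Indeed, comparing the paraboloid at $x_1$ with the plane at $x_2$ gives $(\zeta_1-\zeta_2)\cdot(z-x_2)\le|z-x_1|^2/2\varepsilon$ for all $z$. The choice $z=x_1+\varepsilon(\zeta_1-\zeta_2)$ yields $|\zeta_1-\zeta_2|\le2|x_1-x_2|/\varepsilon$.

By Alexandrov's theorem, $w^\varepsilon$ has a Hessian $X\le0$ at almost every $x\in T_\varepsilon$. We have $w(z+\varepsilon\zeta)\le w^\varepsilon(z)+\varepsilon|\zeta|^2/2$, with equality at $z=x$. So for every $t>0$, a polynomial with gradient $\zeta$ and Hessian $X+tI$ touches $w$ from above at $y=x+\varepsilon\zeta$. Letting $t\to0$, the hypothesis gives $|X|\le2g(y)/\lambda$. By the area formula,
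$$|B_\eta|\le(2/\lambda)^n\int_{T_\varepsilon}g\big(x+\varepsilon Dw^\varepsilon(x)\big)^n\,dx.$$
Extend $g$ continuously to $\mathbb R^n$, use $T_\varepsilon\subset T+\bar B_{\varepsilon\eta}$, and let $\varepsilon\to0$. ∎

**Lemma 3.** *Let $\Omega$ be an $L$-epigraph. Let $\overline w\ge\underline w$ be locally bounded on $\bar\Omega$ and equal in $\Omega$. Suppose that $\overline w$ and $-\underline w$ are subsolutions of $(\mathcal M^+,\sigma,\Omega)$. For $y\in\partial\Omega$, put*
$$O(r)=\sup_{\bar\Omega\cap B_r(y)}\overline w-\inf_{\bar\Omega\cap B_r(y)}\underline w.$$
*Then $O(r)\le C(r/R)^\gamma O(R)$ for $0<r\le R$, where $C$ and $\gamma\in(0,1)$ depend only on $n,\lambda,\Lambda,L,\mu$. In particular, $\overline w=\underline w$ on $\bar\Omega$.*

*Proof.* Take $y=0$. Put $d(x)=x_n-\psi(x')$ and
$$\varrho(x)=1+x_n-(L+\tfrac\mu2)\big(\sqrt{1+|x'|^2}-1\big).$$
Then $\ell\cdot D\varrho\ge\mu/2$ for all $\ell\in K$. Since $|\psi(x')|\le L|x'|$, the set $S=\{0\le d\le1,\ \varrho\ge0\}$ lies in a ball $B_{R_0}$ with $R_0=R_0(L,\mu)$. Choose $R_1(L,\mu)>R_0$ so that $\Gamma=\{d=1,\ |x'|\le R_0\}$ lies in $B_{R_1-1}$.

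If $O(R_1)>0$, normalize so that $O(R_1)=1$ and $0\le\underline w\le\overline w\le1$ in $B_{R_1}$. Replacing the pair by $(1-\underline w,1-\overline w)$ if necessary, assume $\underline w(e_n)\ge1/2$. A Harnack chain along $\Gamma$ gives $\underline w\ge c_1>0$ on $\Gamma$.

Let $\phi=c_2(e^{m\varrho}-1)$. Since $|D\varrho|\ge1$ and $D^2\varrho$ is bounded, we can fix $m$ so that $\mathcal M^-(D^2\phi)>0$. Then fix $c_2>0$ so that $\phi\le c_1$ in $B_{R_0}$.

A negative minimum of $\underline w-\phi$ over $S$ would occur where $d<1$ and $\varrho>0$. It would therefore be a local minimum relative to $\bar\Omega$. This is impossible, because $\mathcal M^+(-D^2\phi)<0$ and $\sigma(-D\phi)<0$.

Thus $\underline w\ge\phi$ on $S$. As $\varrho(0)=1$, we get $O(r_1)\le(1-c)O(R_1)$ for fixed $r_1,c>0$. The hypotheses are invariant under dilations, so iteration proves the lemma. ∎

Barriers of the following kind go back to K. Miller.

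**Lemma 4.** *We have $\kappa(\theta)>0$, and $\kappa(\theta)\to\kappa(\pi/2)=1$ as $\theta\to\pi/2$.*

*Proof.* Let $s=x_n/|x|$. On the compact set $\Sigma_\theta\cap\partial B_1$, the gradient $Ds$ vanishes only at $e_n$, where $\mathcal M^+(D^2s)=-\lambda(n-1)$. Hence $\mathcal M^+(D^2s)-\lambda m|Ds|^2<0$ on this set for large $m$. So $V_0=2-e^{-m(1+s)}$ satisfies (2). By continuity and homogeneity, so does $|x|^\kappa V_0$ for small $\kappa>0$.

Now fix $\kappa\in(0,1)$ and let $\varrho=x_n+\varepsilon|x|$. Where $\varrho>0$,
$$\mathcal M^+(D^2\varrho^\kappa)\le\kappa\varrho^{\kappa-2}\big[\Lambda(n-1)\varepsilon(1+\varepsilon)-\lambda(1-\kappa)(1-\varepsilon)^2\big].$$
This is negative for small $\varepsilon$. Moreover, $\varrho>0$ on $\Sigma_\theta$ as soon as $\cos\theta<\varepsilon$. ∎

## 4. Compactness

Consider the following data.

* Domains $\Omega_k$ that are either all $\mathbb R^n$, or $L$-epigraphs with $\psi_k(0)$ bounded, and sets $U_k\in\{\Omega_k,\bar\Omega_k\}$.
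* Elliptic $F_k$, oblique $G_k$, vectors $\xi_k\in\mathbb R^n$, and numbers $\varepsilon_k\to0$, $R_k\to\infty$.
* Continuous $h_k\ge0$ on $U_k\cap B_{R_k}$, with $\|h_k\|_{L^n(\Omega_k\cap B_R)}\to0$ for every $R$.

We call $v_k\in C(\bar\Omega_k\cap B_{R_k})$ *almost solutions* if
$$\begin{aligned}|F_k(D^2v_k)|&\le\varepsilon_k|D^2v_k|+h_k\big(|Dv_k-\xi_k|^{-\beta}+1+|Dv_k|\big)&&\text{in }\Omega_k\cap B_{R_k},\\ |G_k(Dv_k)|&\le\varepsilon_k(1+|x|)(1+|Dv_k|)&&\text{on }\partial\Omega_k\cap B_{R_k}.\end{aligned}\tag{6}$$
These inequalities are understood as in (a) and (b), with exceptional gradient $\xi_k$ in place of $0$.

Along a subsequence, *the data converge*. By this we mean that $\psi_k\to\psi$, $F_k\to F$ and $G_k\to G$ locally uniformly, and that $\xi_k\to\xi\in\mathbb R^n\cup\{\infty\}$. For now, $G\equiv\pm\infty$ is allowed. Let $\Omega$ be the limit domain. On $\bar\Omega$ define the Barles–Perthame limit
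$$\overline v(x)=\sup\{\limsup v_k(x_k):\bar\Omega_k\ni x_k\to x\},$$
and define $\underline v$ symmetrically.

**Lemma 5.** *If the data converge and the $v_k$ are locally uniformly bounded above, then $\overline v$ is a subsolution of $(F,G,\Omega)$. The symmetric statement holds for $\underline v$.*

Step 1 below uses the ABP estimate as in the stability theory of $L^p$-viscosity solutions. Step 2 extends the cutting lemma of [IS] to the boundary, using a translation argument of Barles and Georgelin.

*Proof.* Suppose that (5) fails for $\phi$ at $x_0$. We may assume that $\phi$ is quadratic, that its Hessian $A$ is invertible with $F(A)<0$, and that the maximum is strict on $\bar\Omega\cap\bar B_\rho(x_0)$.

*Step 1: the case $D\phi(x_0)\ne\xi$.* Choose $\rho,\eta>0$ so small that, for large $k$, all $x\in\bar B_\rho(x_0)$ and all $|\zeta|\le\eta$:

* $|D\phi(x)+\zeta-\xi_k|\ge\eta$;
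* either $\bar B_\rho(x_0)\subset\Omega_k$ or $G_k(D\phi(x)+\zeta)\le-\eta$.

Let $T_k$ be the contact set of Lemma 2 for $v_k-\phi$ on $\bar\Omega_k\cap\bar B_\rho(x_0)$. Since the maximum is strict, after decreasing $\eta$ we have $T_k\subset B_\rho(x_0)$ for infinitely many $k$.

For such large $k$, suppose that $\phi+P$ touches $v_k$ from above at $y\in T_k$, with $|DP(y)|\le\eta$. The boundary alternative fails. Taking $P$ affine shows that $T_k\subset U_k$. For quadratic $P$ we obtain
$$-Ch_k(y)\le F_k(A+D^2P)+\varepsilon_k|A+D^2P|\le\mathcal M^+(D^2P)+\tfrac\lambda2|D^2P|,$$
with $C$ independent of $k$. Lemma 2 now gives $\eta\le C\|h_k\|_{L^n(T_k)}\to0$, a contradiction.

*Step 2: the case $D\phi(x_0)=\xi$.* Put $w(x)=\overline v(x)-\xi\cdot x$. For $z$ near $x_0$, let $x_z$ maximize
$$w(x)-\tfrac12A(x-z)\cdot(x-z)$$
over $\bar\Omega\cap\bar B_\rho(x_0)$. Then $x_z\to x_0$ as $z\to x_0$.

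The corresponding test function for $\overline v$ has Hessian $A$ and gradient $\xi+A(x_z-z)$ at $x_z$. So it violates (5) when $z$ is near $x_0$. By Step 1 its gradient must equal $\xi$, and hence $x_z=z$.

Thus all $z$ near $x_0$ lie in $\bar\Omega$, the values $w(z)$ are finite, and
$$w(x)-w(z)\le\tfrac12A(x-z)\cdot(x-z)$$
for all $x,z$ near $x_0$. Exchanging $x$ and $z$ gives $|w(x)-w(z)|\le C|x-z|^2$, so $w$ is constant near $x_0$. Then $A\ge0$, contradicting $F(A)<0$. ∎

**Proposition 6.** *Let $v_k$ be locally uniformly bounded almost solutions. Along a subsequence the data converge, and $G$ is finite if $\Omega\ne\mathbb R^n$. Moreover, there is a continuous solution $v$ of $(F,G,\Omega)$ such that $v_k(x_k)\to v(x)$ whenever $\bar\Omega_k\ni x_k\to x$.*

*Proof.* We may assume that the data converge.

*Step 1: interior equicontinuity.* Suppose that, along a subsequence, $a_k,a_k'\to a\in\Omega$ and $v_k(a_k)-v_k(a_k')\ge c>0$. Choose $A_k\to\infty$ with $A_k|a_k-a_k'|^{1/2}\to0$. Fix a ball $\bar B_{2s}(a)\subset\Omega$, and let $|v_k|\le M$ there. Let $(x_k,y_k)$ maximize
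$$v_k(x)-v_k(y)-A_k|x-y|^{1/2}-2Ms^{-2}|x-a|^2$$
over $\bar B_{2s}(a)\times\bar B_{2s}(a)$. The maximum is positive for large $k$. Hence $|x_k-a|<s$ and $0<\rho_k:=|x_k-y_k|\to0$. We may assume that $e_k:=(x_k-y_k)/\rho_k\to e$.

Put $t_k=A_k\rho_k^{-1/2}\to\infty$ and
$$w_k^1(x)=\frac{v_k(y_k+\rho_kx)-v_k(x_k)}{\rho_kt_k},\qquad w_k^2(y)=\frac{v_k(y_k+\rho_ky)-v_k(y_k)}{\rho_kt_k}.$$
Both sequences are almost solutions without boundary, with the same data
$$\hat F_k(X)=\tfrac{\rho_k}{t_k}F_k\big(\tfrac{t_k}{\rho_k}X\big),\qquad\hat\xi_k=\xi_k/t_k,\qquad\hat h_k=\rho_kh_k(y_k+\rho_k\,\cdot).$$
Here we used $t_k\ge1$ and the fact that this scaling of $h_k$ preserves the $L^n$ norm.

We have $w_k^1(e_k)=w_k^2(0)=0$. By maximality, locally uniformly,
$$w_k^1(x)-w_k^2(y)\le|x-y|^{1/2}-1+o(1).$$
In particular, $w_k^1$ is locally bounded above and $w_k^2$ is locally bounded below.

Pass to a subsequence along which the new data converge. By compactness of $\Gamma$-convergence [DM, Thm. 8.5], we may also assume that each value $\overline{w^1}(x)$ is the limit of $w_k^1(z_k)$ for some $z_k\to x$, along the whole subsequence. Then
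$$\overline{w^1}(x)-\underline{w^2}(y)\le|x-y|^{1/2}-1,$$
with equality at $(e,0)$.

By Lemma 5, we can apply Lemma 1 with $\varphi=|x-y|^{1/2}$. Here $Z=0$ and $(e\cdot D_x)(e\cdot D_y)\varphi=1/4$. We get $0\ge\lambda$, a contradiction.

By Arzelà–Ascoli, a subsequence of $v_k$ converges locally uniformly in $\Omega$. For this subsequence, $\overline v=\underline v$ in $\Omega$. If $\Omega=\mathbb R^n$, Lemma 5 finishes the proof.

*Step 2: $G$ is finite.* Suppose that $G\equiv-\infty$. Pick $a\notin\bar\Omega$ and put $\rho=\operatorname{dist}(a,\Omega)$. Let $\phi=-t|x-a|^{-m}$, with $m$ so large that $\mathcal M^+(D^2\phi)<0$. For large $t$, the maximum of $\overline v-\phi$ over $\bar\Omega\cap\bar B_{2\rho}(a)$ is attained in $B_{2\rho}(a)$. This contradicts Lemma 5. The case $G\equiv+\infty$ is symmetric.

*Step 3: the boundary.* By obliqueness there is $p_0$ with $G(p_0)=0$. By Lemma 5, the pair $\overline v-p_0\cdot x$, $\underline v-p_0\cdot x$ satisfies the hypotheses of Lemma 3. Hence $\overline v=\underline v$ on $\bar\Omega$, which is the asserted convergence. ∎

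## 5. Liouville theorems

**Proposition 7.** *Let $F\in\mathcal F$ and $0<\alpha<\bar\alpha$. Let $v\in C(\bar\Omega)$ solve $(F,G,\Omega)$, with $|v(x)|\le C(1+|x|)^{1+\alpha}$. Then $v$ is affine in each of the following cases.*

* **(0)** *$\Omega=\mathbb R^n$.*
* **(I)** *$G$ is affine, $\bar\Omega$ misses a cone $y_0+\mathcal C_\theta(a)$, and $\alpha<\kappa(\theta)$.*
* **(II)** *$\Omega$ is a half-space and $\alpha<\gamma$, with $\gamma$ from Lemma 3.*

**Proof of (0).** Rescaling (1) gives $[Dv]_{C^{\bar\alpha}(B_{R/2})}\le CR^{\alpha-\bar\alpha}\to0$ as $R\to\infty$. ∎

**Proof of (I).** As in [Sa, L], the guiding idea is that the oblique derivative solves a Dirichlet problem. This derivative is not yet known to exist at the boundary, so we work with differences.

After subtracting a linear function, the boundary condition reads $\partial_ev=0$ for a unit vector $e\in K$. With $d(x)=x_n-\psi(x')$, we have
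$$d(x+te)\ge d(x)+\mu t\qquad(t\ge0).\tag{7}$$
So $W(y,t)=v(y+te)-v(y)$ is defined on $\bar\Omega\times[0,\infty)$, and $y+te\in\Omega$ when $t>0$. Also $v\in C^1(\Omega)$ by (1).

*Step 1: an inequality for $W$.* Let $\Psi\in C^2$. Suppose that $W-\Psi$ has a local maximum at $(\hat y,\hat t)\in\bar\Omega\times(0,\infty)$, and that $\Psi_t>\partial_e\Psi$ there. We claim that, at this point,
$$\mathcal M^+(D_y^2\Psi)\ge4\lambda(\partial_e\Psi_t-\Psi_{tt})^+.\tag{8}$$

Adding a quartic term to $\Psi$, we may assume that the maximum is strict. Let $\Pi$ be the orthogonal projection onto $e^\perp$, and put
$$\varphi_j(x,y)=\Psi\big(y,(x-y)\cdot e\big)+j|\Pi(x-y)|^2.$$
As $j\to\infty$, the function $v(x)-v(y)-\varphi_j(x,y)$ has local maxima $(x_j,y_j)\to(\hat y+\hat te,\hat y)$. For large $j$ we have $x_j\in\Omega$ and
$$-e\cdot D_y\varphi_j=\Psi_t-\partial_e\Psi>0.$$
So Lemma 1 applies. Here $Z=D_y^2\Psi$ and $(e\cdot D_x)(e\cdot D_y)\varphi_j=\partial_e\Psi_t-\Psi_{tt}$. Letting $j\to\infty$ proves (8).

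*Step 2: $|\partial_ev(x)|\le C(1+|x|)^\alpha$ in $\Omega$.* First suppose that $x_0\in\Omega$ and $|v|\le1$ on $\bar\Omega\cap\bar B_2(x_0)$. On $(\bar\Omega\cap\bar B_1(x_0))\times[0,1]$, take
$$\Psi=2|y-x_0|^2+A(t-t^2/4),\qquad A=9+2n\Lambda/\lambda.$$
Then $W\le\Psi$ if $t=0$, if $t=1$, or if $|y-x_0|=1$. Also $\Psi_t-\partial_e\Psi\ge A/2-4>0$.

At a positive maximum of $W-\Psi$, inequality (8) would give $4n\Lambda\ge2\lambda A$, which is false. Hence $W(x_0,t)\le At$, and so $\partial_ev(x_0)\le A$. The same argument applies to $-v$.

This argument uses only the ellipticity of $F$. Rescaling it to the radius $1+|x_0|$ proves the claim.

*Step 3: $W\equiv0$.* Choose $\kappa>\alpha$ and $V$ as in (2). Rotate and translate $V$ so that its excluded cone is $y_0+a+\mathcal C_\theta(a)$. Then $V$ is $C^2$ near $\bar\Omega$, and on $\bar\Omega$ we have
$$V\ge c(1+|x|)^\kappa,\qquad\mathcal M^+(D^2V)<0.$$
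For $\varepsilon>0$, put $\Psi(y,t)=\varepsilon\int_0^tV(y+se)\,ds$. Then
$$(W-\Psi)(y,t)=\int_0^t(\partial_ev-\varepsilon V)(y+se)\,ds.$$

By Step 2, the integrand is bounded above, and it is at most $-1$ outside some ball. If the integral is positive, the segment must therefore meet this ball and have bounded length. So $\{W>\Psi\}$ is bounded.

If this set is nonempty, $W-\Psi$ attains a positive maximum, necessarily with $t>0$. There $\Psi_t-\partial_e\Psi=\varepsilon V(y)>0$. By sublinearity of $\mathcal M^+$,
$$\mathcal M^+(D_y^2\Psi)\le\varepsilon\int_0^t\mathcal M^+\big(D^2V(y+se)\big)\,ds<0.$$
This contradicts (8). Hence $W\le\Psi$, and letting $\varepsilon\to0$ gives $W\le0$. The same argument for $-v$ gives $W\ge0$.

*Step 4: conclusion.* By (7) and Step 3, $v$ extends to a function on $\mathbb R^n$ that is constant in the direction $e$. The extension solves $F(D^2v)=0$, because locally it is a translate of $v|_\Omega$. It has the same order of growth, because $x+te\in\Omega$ for $t=(1+|d(x)|)/\mu$. Case (0) now applies. ∎

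**Proof of (II).** Use orthonormal coordinates in which $\Omega=\{x_n>0\}$, rotating $K$ and $\sigma$ accordingly. Every $\ell\in K$ now has $\ell_n\ge\mu/\sqrt{1+L^2}$. Hence $s\mapsto G(p',s)$ is an increasing bijection of $\mathbb R$.

*Step 1: if $v_1,v_2$ are continuous solutions, then $v_1-v_2$ is a subsolution of $(\mathcal M^+,\sigma,\Omega)$.* Only boundary points need an argument. We double the tangential and normal variables separately, a device used by Lions and Souganidis for junction problems.

Let $v_1-v_2-\phi$ have a strict maximum at $x_0\in\partial\Omega$ over a closed half-ball $Q$ centered at $x_0$. Suppose that $\sigma(D\phi(x_0))<0$. Shrinking $Q$, we have $\sigma(D\phi)\le-2c<0$ on $Q$. We must show that $\mathcal M^+(D^2\phi(x_0))\ge0$.

Let $(\hat x,\hat y)$ maximize
$$v_1(x)-v_2(y)-\phi(x)-\tfrac j2|x'-y'|^2$$
over $\{(x,y)\in Q\times Q:x_n=y_n\}$. Then $\hat x,\hat y\to x_0$ as $j\to\infty$. Fix a large $j$, put $p'=j(\hat x'-\hat y')$, and choose $s$ with $G(p',s)=c$. Define
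$$\varphi_i=\phi(x)+\tfrac j2|x'-y'|^2+s(x_n-y_n)+\tfrac i2(x_n-y_n)^2+|x-\hat x|^4+|y-\hat y|^4.$$
As $i\to\infty$, the maximizers $(x,y)$ of $v_1(x)-v_2(y)-\varphi_i$ over $Q\times Q$ converge to $(\hat x,\hat y)$. At these points, with $P=(p',s+i(x_n-y_n))$,
$$D_x\varphi_i=P+D\phi(x)+o(1),\qquad-D_y\varphi_i=P+o(1).$$
For large $i$, both boundary alternatives are excluded:

* If $x_n=0$, then $G(P)\le c$, so $G(D_x\varphi_i)\le c-2c+o(1)<0$.
* If $y_n=0$, then $G(P)\ge c$, so $G(-D_y\varphi_i)>0$.

Lemma 1 applies with $Z=D^2\phi(x)+o(1)$ and gives $\mathcal M^+(Z)\ge0$. Let $i\to\infty$, and then $j\to\infty$.

*Step 2: tangential differences are constant.* Fix $\tau$ with $\tau_n=0$, and let $w=v(\cdot+\tau)-v$. By Step 1, Lemma 3 applies with $\overline w=\underline w=w$. Put $m(R)=\sup_{\bar\Omega\cap B_R}|w|$, and take $R\ge1+|\tau|$ and $0<\eta<1/4$.

The interior gradient estimate in (1) gives $|w|\le C_{\eta,\tau}R^\alpha$ on $B_{2R}\cap\{x_n\ge\eta R\}$. If $x\in\bar\Omega\cap B_R$ and $x_n<\eta R$, Lemma 3 at $(x',0)$ gives
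$$|w(x)-w(x',\eta R)|\le C\eta^\gamma m(2R).$$
Fixing $\eta$ small, we obtain
$$m(R)\le\tfrac18m(2R)+CR^\alpha.$$
Since $m(R)=O(R^2)$, iteration yields $m(R)\le CR^\alpha$. As $\alpha<\gamma$, Lemma 3 with $R\to\infty$ shows that $w$ is constant.

This constant is additive and continuous in $\tau$. Hence $v=a'\cdot x'+v_0(x_n)$. By the equation, $v_0$ is both convex and concave, so $v$ is affine. ∎

## 6. Proofs of the theorems

For $z\in\bar\Omega$, the set $\Omega\cap B_r(z)$ contains a ball of radius $c(L)r$. So every affine function $l$ satisfies
$$r|Dl|\le C\sup_{\Omega\cap B_r(z)}|l|.\tag{9}$$

**Proposition 8.** *Assume (3). There is $\delta\in(0,1)$ with the following property. Let $u$ solve (P), where $0\in\bar\Omega$, each $F(\cdot,x)\in\mathcal F$, and each $G(\cdot,x)$ is oblique. Suppose that*
$$\|u\|_{L^\infty},\ \|f\|_{L^q},\ \|b\|_{L^q}\le\delta,\qquad|F(M,x)-F(M,0)|\le\delta|M|,$$
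$$|G(p,x)-G(p,y)|\le\delta(1+|p|)|x-y|^\alpha+\delta|u(x)-u(y)|.$$
*Suppose also that one of the following holds.*

* **(I)** *$\alpha<\kappa(\theta)$, $\Omega$ has exterior $\theta$-cones of length $1$, and each $G(\cdot,x)$ differs from a linear function by a $\delta$-Lipschitz function.*
* **(II)** *$\alpha<\gamma$, and on $\{|x'|<1\}$ the function $\psi$ differs from a linear function by a $\delta$-Lipschitz function.*

*Then, for all $r=2^{-j}$ with $j\ge0$,*
$$E(r):=\min_p\sup_{x\in\bar\Omega\cap B_r}|u(x)-u(0)-p\cdot x|\le r^{1+\alpha}.$$
*The number $\delta$ depends only on $n,\lambda,\Lambda,\bar\alpha,\bar C,\beta,q,\alpha,L,\mu$, and on $\theta$ in case (I).*

*Proof.* Suppose there are counterexamples $u_k$ with $\delta_k\to0$ and data $F^k,G^k,f_k,b_k,\Omega^k$. Let $r_k$ be the largest dyadic radius with $E_k(r_k)>r_k^{1+\alpha}$. Since $E_k\le2\delta_k$, we have $r_k\to0$.

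Let $p_k(r)$ be a minimizing slope at radius $r$, and put $p_k=p_k(r_k)$. For dyadic $r\in[r_k,1/2]$ we have $E_k(r)\le E_k(2r)\le(2r)^{1+\alpha}$. By (9), $|p_k(1)|\le C$ and $|p_k(r)-p_k(2r)|\le Cr^\alpha$. Summing gives
$$|p_k|\le C,\qquad|p_k-p_k(r)|\le Cr^\alpha\quad\text{for dyadic }r\in[r_k,1].$$

Put $\Omega_k=\Omega^k/r_k$. On $\bar\Omega_k\cap B_{1/r_k}$ define
$$v_k(x)=\frac{u_k(r_kx)-u_k(0)-r_kp_k\cdot x}{r_k^{1+\alpha}}.$$
Then
$$v_k(0)=0,\qquad|v_k(x)|\le C(1+|x|)^{1+\alpha},\qquad\min_p\sup_{\bar\Omega_k\cap B_1}|v_k-p\cdot x|>1.\tag{10}$$
It also follows that
$$|u_k(r_kx)-u_k(0)|\le Cr_k(1+|x|).\tag{11}$$

We check that the $v_k$ are almost solutions. The first line of (6) holds with any $\varepsilon_k\ge\delta_k$ and
$$F_k(M)=r_k^{1-\alpha}F^k(r_k^{\alpha-1}M,0)\in\mathcal F,\qquad\xi_k=-r_k^{-\alpha}p_k,$$
$$h_k(x)=r_k^{1-\alpha(1+\beta)}f_k(r_kx)+Cr_k^{1-\alpha}b_k(r_kx).$$
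By (3), $\|h_k\|_{L^q}\le Cr_k^{1-n/q-\alpha(1+\beta)}\delta_k\to0$.

If $\operatorname{dist}(0,\partial\Omega_k)\to\infty$ along a subsequence, restrict $v_k$ to expanding balls inside $\Omega_k$ and regard the domain as $\mathbb R^n$. Otherwise choose bounded $y_k\in\partial\Omega_k$ and put
$$G_k(\zeta)=r_k^{-\alpha}G^k(p_k+r_k^\alpha\zeta,\,r_ky_k).$$
This function is oblique. By the hypothesis on $G^k$ and (11),
$$\big|r_k^{-\alpha}G^k(p_k+r_k^\alpha\zeta,\,r_kx)-G_k(\zeta)\big|\le C\delta_k(1+|x|)(1+|\zeta|).$$
So the second line of (6) holds with $\varepsilon_k=C\delta_k$.

Proposition 6 gives a limit $v$ that solves a model problem with $F\in\mathcal F$. Suppose that its domain is not $\mathbb R^n$. In case (I), the limit $G$ is affine, and the exterior cones at $y_k$, of length $1/r_k$, subconverge to an infinite exterior cone. In case (II), the limit domain is a half-space.

In every case Proposition 7 shows that $v$ is affine, and $v(0)=0$. The convergence in Proposition 6 then contradicts the last inequality in (10). ∎

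**Proof of Theorems A and B(1).** Assume $N>0$, and let $\delta$ be as in Proposition 8. Take $z\in\bar\Omega\cap B_{3/4}$ and $0<\rho\le1/8$. Put $A=N/(\rho\delta)$ and
$$\tilde u(x)=\frac{u(z+\rho x)}{\rho A}.$$
Then $\tilde u$ solves (P) on $(\Omega-z)/\rho$, with
$$\tilde F(M,x)=\tfrac\rho AF\big(\tfrac A\rho M,z+\rho x\big),\qquad\tilde G(p,x)=\tfrac1AG(Ap,z+\rho x),$$
$$\tilde f=\rho A^{-1-\beta}f(z+\rho\,\cdot),\qquad\tilde b=\rho\,b(z+\rho\,\cdot).$$
We have $\|\tilde u\|_{L^\infty}\le\delta$, $\|\tilde f\|_{L^q}\le\delta$ and $\|\tilde b\|_{L^q}\le C_0\rho^{1-n/q}$. Moreover $|\tilde F(M,x)-\tilde F(M,0)|\le\omega(\rho)|M|$, and
$$|\tilde G(p,x)-\tilde G(p,y)|\le\rho^\alpha(1+C_0|p|)|x-y|^\alpha+C_0\rho|\tilde u(x)-\tilde u(y)|.$$

So Proposition 8 applies for a small $\rho$ that is independent of $z$ and $u$. We use case (I) for Theorem A and case (II) for Theorem B(1).

By (9), the minimizing slopes at dyadic radii converge geometrically. Call their limit, in the original variables, $Du(z)$. We obtain $|Du(z)|\le CN$ and
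$$|u(x)-u(z)-Du(z)\cdot(x-z)|\le CN|x-z|^{1+\alpha}\qquad\text{for }x\in\bar\Omega\cap B_\rho(z).\tag{12}$$
If $r=|z_1-z_2|\le\rho/2$, the expansions at $z_1$ and $z_2$ differ by at most $CNr^{1+\alpha}$ on $\Omega\cap B_r(z_1)$. By (9), $|Du(z_1)-Du(z_2)|\le CNr^\alpha$. This proves (4), in fact on $B_{3/4}$.

It remains to check the boundary condition. Let $z\in\partial\Omega\cap B_{3/4}$ and $r_k\to0$, and put
$$v_k(x)=r_k^{-1-\alpha/2}\big(u(z+r_kx)-u(z)-r_kDu(z)\cdot x\big),\qquad|x|<r_k^{-1/2}.$$
By (12), these functions are locally uniformly bounded. Repeat the computation in Proposition 8 with $\alpha/2$ as the scaling exponent. It shows that they are almost solutions, with
$$\varepsilon_k=\omega(r_k^{1/2})+Cr_k^{\alpha/2},\qquad\|h_k\|_{L^q}\le Cr_k^{\alpha/2},\qquad G_k(0)=r_k^{-\alpha/2}G(Du(z),z).$$
By Proposition 6, $G_k(0)$ has a bounded subsequence. Hence $G(Du(z),z)=0$. ∎

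**Proof of Theorem B(2).** Apply part (1) with a smaller exponent. Then $Du$ is bounded and Hölder continuous on $\bar\Omega\cap B_{3/4}$, and the boundary condition holds classically there.

By Lemma 4, choose $\theta<\pi/2$ with $\kappa(\theta)>\alpha$. Let $\delta$ be given by Proposition 8(I) with $\mu/4$ in place of $\mu$. Decrease it so that $(1+L)\delta\le\mu/2$.

Fix $z\in\bar\Omega\cap B_{1/2}$ and small $\eta,\rho>0$. Suppose that $B_\rho(z)$ contains a boundary point $y$. Put $p_0=Du(z)$ and $\ell=D_pG(p_0,y)$. Let $\pi$ be the nearest-point projection onto $\bar B_\eta(p_0)$, and define
$$\hat G(p,x)=\tfrac12\big[G(\pi p,x)+\ell\cdot(p-\pi p)\big].$$
Choose first $\eta$ and then $\rho$ small, uniformly in $z$. Then, for $x\in\partial\Omega\cap B_\rho(z)$:

* the function $2\hat G(p,x)-\ell\cdot p$ is $\delta$-Lipschitz in $p$, by continuity of $D_pG$;
* $Du(x)\in B_\eta(p_0)$, so $\hat G(Du(x),x)=0$.

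Thus $\hat G$ is oblique with parameter $\mu/4$. It satisfies (H3) with $H+C_0(|p_0|+1)$ in place of $H$.

The classical boundary condition implies the viscosity one. Indeed, at a boundary maximum of $u-\phi$ we have $m\cdot(Du-D\phi)\le0$ for every $m$ with $m_n>L|m'|$. Obliqueness then gives $\hat G(D\phi,x)\ge\hat G(Du,x)=0$. Minima are symmetric.

So $u$ solves (P) in $B_\rho(z)$ with $\hat G$ in place of $G$. Since $\Omega$ is $C^1$, it has exterior $\theta$-cones. After decreasing $\rho$, the previous rescaling and Proposition 8(I) give the expansion (12) with exponent $\alpha$. If $B_\rho(z)$ contains no boundary point, Proposition 8(I) applies without modifying $G$. The estimate follows as before. ∎

## 7. Sharpness and scope

**The bound $(1-n/q)/(1+\beta)$ is optimal.** Let $(1-n/q)/(1+\beta)<a<1$. In the upper half-ball, $u=|x|^{1+a}$ satisfies $u_{x_n}=0$ on $\{x_n=0\}$ and
$$|Du|^\beta\Delta u=c|x|^{a(1+\beta)-1}\in L^q.$$
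This function is no better than $C^{1,a}$.

**The Hölder assumption on the boundary data is necessary.** If $\ell$ is constant and $u\in C^{1,\alpha}$, then $g=\ell\cdot Du\in C^\alpha$.

**The threshold $\kappa(\theta)$ cannot be raised in general.** Take $n=2$, $F=\operatorname{tr}$, $\lambda=\Lambda=1$ and $\theta<\pi/2$. Write $x_2+ix_1=re^{i\varphi}$, and put
$$\Omega=\{|\varphi|<\pi-\theta\},\qquad k=\frac{\pi}{2(\pi-\theta)}<1.$$
The functions $r^\kappa\cos(\kappa'\varphi)$ with $0<\kappa<\kappa'<k$ satisfy (2). So the cone condition in Theorem A allows every $\alpha<k$.

On the other hand, $u=r^{1+k}\cos((1+k)\varphi)$ is harmonic, so it solves $|Du|^\beta\Delta u=0$. Its derivative $u_{x_2}=(1+k)r^k\cos(k\varphi)$ vanishes on $\partial\Omega$. This solution belongs to no $C^{1,\alpha}$ with $\alpha>k$.

**What is not claimed.** I do not prove regularity for a general nonlinear $G$ on an arbitrary Lipschitz domain. Proposition 8 requires either that $G$ be close to linear or that the boundary be close to flat.
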